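\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]

\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\cl}{{\rm cl}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Counting the Excluded Minors for Generalized Laminar Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A matroid is $k$-laminar if, of any two circuits with at least $k$ common elements, one lies in the closure of the other. It is $k$-closure-laminar if this holds for any two circuits whose closures meet in rank at least $k$. Fife and Oxley found the excluded minors for both classes when $k=2$; each class has two of every rank $n\ge5$. For every $k\ge3$ and both classes, we find the order of magnitude of the logarithm of the number of rank-$n$ excluded minors. It is $n^{1/2}$, $n^{2/3}$, $n/\log n$, and $n/\sqrt{\log n}$ for $k=3,4,5,6$, and it is $n^{h-1}\log n$ for $k\ge7$, where $h=\lfloor (k-1)/2\rfloor$. For odd $k\ge7$, the leading constant is $1/h!$.
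\end{abstract}

\maketitle

\section{Introduction}

We use the notation of Oxley's book~\cite{James}. Two circuits of a matroid are \emph{incomparable} if neither lies in the closure of the other. A matroid is \emph{$k$-laminar} if $|C\cap D|<k$ for all incomparable circuits $C$ and $D$. It is \emph{$k$-closure-laminar} if $r(\cl(C)\cap\cl(D))<k$ for all such $C$ and $D$. Fife and Oxley~\cite{FO2} introduced these classes. For $k=0$, both consist of the nested matroids, whose excluded minors were found by Oxley, Prendergast, and Row~\cite{OPR}. For $k=1$, both consist of the laminar matroids, whose excluded minors were found in~\cite{FO1}.

The $k$-laminar matroids always form a minor-closed class, while the $k$-closure-laminar matroids do so exactly when $k\le3$~\cite{FO2}. By an \emph{excluded minor} for either class, we mean a matroid outside the class whose proper minors all belong to it. These are the usual excluded minors for the largest minor-closed subclass. Fix one of the two classes, and let $e_k(n)$ be the number of isomorphism classes of its excluded minors of rank $n$. The main theorems of~\cite{FO2} list the excluded minors for $k=2$, and the lists give the following.

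\begin{theorem}[Fife and Oxley]
For both classes, $e_2(n)=2$ whenever $n\ge5$.
\end{theorem}

Fife and Oxley remark that their methods do not appear to reach larger $k$. We analyze the excluded minors of large rank for every $k$, in enough detail to count them.

\begin{theorem}
\label{main}
Let $k\ge3$ and $h=\lfloor (k-1)/2\rfloor$. For both the $k$-laminar and the $k$-closure-laminar matroids, as $n\to\infty$,
\[
\log e_k(n)=
\begin{cases}
\Theta(n^{1/2}) & \text{if $k=3$;}\\
\Theta(n^{2/3}) & \text{if $k=4$;}\\
\Theta(n/\log n) & \text{if $k=5$;}\\
\Theta(n/\sqrt{\log n}) & \text{if $k=6$;}\\
\Theta(n^{h-1}\log n) & \text{if $k\ge7$.}
\end{cases}
\]
Moreover, if $k$ is odd and $k\ge7$, then
\[
\log e_k(n)=\Big(\frac1{h!}+o(1)\Big)\,n^{h-1}\log n.
\]
\end{theorem}

By a theorem of Pendavingh and van der Pol~\cite{PP}, the last expression is also the logarithm of the number of rank-$h$ matroids on $n$ elements. Indeed, we build an excluded minor from every loopless matroid of rank $h$. Thus a list like those in~\cite{FO2} would have to contain a list of all such matroids. For odd $k\ge7$, the theorem says that this one construction accounts for the whole count on the logarithmic scale. Counts of excluded minors for other classes, including classes of sparse paving matroids and of minors of spikes, were studied by Mayhew, Newman, and Whittle~\cite{MNW}.

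Section~\ref{prelim} collects some tools. In Section~\ref{EM}, we prove the lower bounds. We then show that, apart from boundedly many exceptions, the non-spanning circuits of an excluded minor are the circuits of a matroid of bounded circumference. That matroid is decomposed in Section~\ref{SK}. The upper bounds are proved in Section~\ref{large} for $k\ge7$ and in Section~\ref{small} for $k\le6$. We do not determine the leading constant when $k$ is even or $k\le5$, but Section~\ref{even} shows that it is not $1/h!$ when $k=8$.

\section{Preliminaries}
\label{prelim}

Throughout, $k\ge3$ is fixed and $h=\lfloor(k-1)/2\rfloor$, so $2h+1\le k\le 2h+2$. Implied constants depend only on $k$, and $n$ is large. The \emph{nullity} of a set $X$ is $|X|-r(X)$. By duality, in a matroid of nullity two without coloops, the circuits are the complements of the series classes.

A basis $B$ is \emph{free} if $B\cup e$ is a circuit for every element $e$ outside $B$. The next lemma is the well-known reverse of relaxing circuit-hyperplanes.

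\begin{lemma}
\label{tighten}
Let $\mathcal B$ be a family of free bases of a matroid $M$ of rank $n\ge1$, no two of which share $n-1$ elements. Then the independent sets of $M$ that are not in $\mathcal B$ are the independent sets of a matroid. Every set not in $\mathcal B$ keeps its rank.
\end{lemma}

\begin{proof}
Let $I$ and $I'$ be such sets with $|I'|=|I|+1$, and suppose that augmenting $I$ from $I'$ in $M$ gives a member $B$ of $\mathcal B$. Take $f$ in $I'-B$. Then $I\cup f$ is a basis of $M$ that shares $n-1$ elements with $B$, so it is not in $\mathcal B$. Likewise, every proper superset of $B$ contains a basis that is not in $\mathcal B$.
\end{proof}

We shall use two published results. The first is due to Seymour and appears in~\cite{DOO}. The second is from~\cite{PP}; its lower bound builds on work of Keevash~\cite{Kee}.

\begin{theorem}
\label{seymour}
If $C$ is a largest circuit of a connected matroid $M$, then every circuit of $M/C$ has fewer than $|C|$ elements.
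\end{theorem}

\begin{theorem}
\label{fixedrank}
Fix $h\ge3$. The number of rank-$h$ matroids on a given $n$-element set has logarithm $(1/h!+o(1))n^{h-1}\log n$. So does the number of those that are sparse paving.
\end{theorem}

\begin{lemma}
\label{multi}
Suppose there are $f(s)$ kinds of objects of size $s$, for each $s\ge1$. Let $F(N)$ be the number of multisets of objects of total size at most $N$.
\begin{itemize}
\item[(i)] If $f(s)=O(s^{d-1})$ for a positive integer $d$, then $\log F(N)=O(N^{d/(d+1)})$.
\item[(ii)] If $f(s)\le 2^{O(s^{\alpha})}$ with $0<\alpha<1$, then $\log F(N)=O(N/(\log N)^{(1-\alpha)/\alpha})$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x>0$, we have $F(N)\le e^{xN}\prod_s(1-e^{-xs})^{-f(s)}$. In (i), the logarithm of the product is $\sum_{j}j^{-1}\sum_s f(s)e^{-jxs}=O(x^{-d})$, and we take $x=N^{-1/(d+1)}$.

For (ii), let $\sigma=\delta(\log N)^{1/\alpha}$, where the constant $\delta$ is so small that at most $\sqrt N$ kinds have size at most $\sigma$. Their multiplicities take $O(\sqrt N\log N)$ bits to record. Each larger object, of size $s$ say, takes $O(s^\alpha)=O(s\sigma^{\alpha-1})$ bits. These total $O(N\sigma^{\alpha-1})$.
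\end{proof}

\section{Excluded Minors}
\label{EM}

We begin with the constructions. A matroid $K$, together with a partition $(A_1,A_2)$ of its ground set into independent flats, is \emph{admissible} if
\begin{itemize}
\item[(A1)] every contraction of $K$, including $K$, is $k$-closure-laminar; and
\item[(A2)] $|\cl_{K/I}(Z)\cap A_i|\le k-1$ whenever $I\subseteq A_i$ and $Z$ is a circuit of $K/I$.
\end{itemize}
A coloop is admissible, and so is a direct sum of admissible matroids. By (A2), the circuits of $K$ have at most $2k-2$ elements.

\begin{lemma}
\label{build}
Let $K$ be admissible with $|A_1|=|A_2|=n-k\ge k$, and let $A_0$ be a set of $k$ new elements. There is a rank-$n$ matroid $M$ on $A_0\cup A_1\cup A_2$ whose non-spanning circuits are $A_0\cup A_1$, $A_0\cup A_2$, and the circuits of $K$. It is an excluded minor for both classes.
\end{lemma}

\begin{proof}
Form $L$ by adding the elements of $A_0$ to $K$ as coloops, and let $C_i=A_0\cup A_i$. Each $C_i$ is an independent flat of $L$, so it is a free basis of the truncation of $L$ to rank $n$. Lemma~\ref{tighten} gives $M$, in which $C_1$ and $C_2$ are circuit-hyperplanes. Thus $M$ is in neither class.

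Let $I$ be independent in $M$, and let $Z_1$ and $Z_2$ be incomparable circuits of $M/I$ whose closures meet in rank at least $k$. We show that $I=\emptyset$ and $\{Z_1,Z_2\}=\{C_1,C_2\}$. As $C_1\cup C_2=E(M)$, it will follow that every proper minor of $M$ is $k$-closure-laminar, and hence $k$-laminar.

The set $Z_j\cup I$ does not span $M$. So either it is $C_1$ or $C_2$, or it has rank less than $n$ in $L$. In the latter case, $\cl_L(Z_j\cup I)$ is a dependent flat of both $L$ and $M$, on which these matroids agree. By (A1), the latter case does not hold for both values of $j$. By (A2), it does not hold for exactly one. Hence $\{Z_1,Z_2\}=\{C_1-I,C_2-I\}$ and $I\subseteq A_0$. These two flats meet in rank $k-|I|$, so $I=\emptyset$.
\end{proof}

To \emph{double} an element is to replace it by two elements in series.

\begin{lemma}
\label{double}
Let $Q$ be a matroid and $\Sigma$ be a subset of $E(Q)$ such that every circuit has at least two elements outside $\Sigma$. Suppose that either
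\begin{itemize}
\item[(i)] $r(Q)\le h$ and $\Sigma=\emptyset$; or
\item[(ii)] $k$ is even, $r(Q)=h+1$, $|\Sigma|\le h$, and every spanning circuit meets $\Sigma$.
\end{itemize}
Form $K$ by doubling each element outside $\Sigma$. Let $A_2$ consist of one element from each new pair, and let $A_1=E(K)-A_2$. Then $K$ is admissible.
\end{lemma}

\begin{proof}
Every circuit of $K$ has at least two elements in each $A_i$, so these sets are independent flats. A contraction $K/I$ arises from a contraction $Q'$ of $Q$ by doubling some elements outside $\Sigma$. Each circuit $Z$ of $K/I$ comes from a circuit $Z'$ of $Q'$. Its closure consists of the pairs in $Z$ and the undoubled elements of $\cl_{Q'}(Z')$.

No circuit of $Q$ has more than $h+1$ elements outside $\Sigma$. If $I\subseteq A_i$, then every undoubled element of $A_i-I$ is in $\Sigma$. Hence $|\cl_{K/I}(Z)\cap A_i|\le h+1+|\Sigma|\le k-1$, giving (A2).

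Now let distinct circuits $Z_1$ and $Z_2$ of any contraction $K/I$ share exactly $d$ pairs. Then $d\le r(Q')$, and their closures meet in rank at most $d+r(Q')$. This is less than $k$ unless (ii) holds and $d=r(Q')=h+1$. In that case $Q'=Q$, and each $Z_j'$ is a spanning circuit consisting of the $d$ shared elements and an element of $\Sigma$. So $Z_1$ and $Z_2$ have the same closure. Thus (A1) holds.
\end{proof}

\begin{lemma}
\label{six}
Let $k=6$. Form a graph $G$ from vertices $v,w,u_1,\dots,u_j$ by joining each $u_i$ to $v$ by an edge, and to $w$ by some paths of length two or three with new inner vertices. Let $A_2$ consist of the edges at $v$ and one edge from each path, and let $A_1=E(G)-A_2$. Then $M(G)$ is admissible.
\end{lemma}

\begin{proof}
Every cycle uses exactly two of the paths and is determined by them. It has between two and four edges in each $A_i$, so these sets are independent flats.

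Let $I\subseteq A_i$, and let $Z$ be a cycle of $G/I$. Every path has an edge outside $A_i$. Hence $Z\cup A_i$ contains only two of the paths, and so only one cycle of $G$. Thus the closure of $Z$ has no element in $A_i-Z$, and (A2) holds.

Suppose two incomparable cycles of a contraction of $G$ have closures that meet in rank at least six. Then they share seven vertices, and each has a vertex that is not on the other. So both are $8$-cycles, each using two uncontracted paths of length three. One of these paths is on only one of the cycles, as are its two inner vertices. This contradiction proves (A1).
\end{proof}

\begin{proposition}
\label{lower}
The lower bounds in Theorem~\ref{main} hold.
\end{proposition}

\begin{proof}
In Lemma~\ref{build}, the circuits of $K$ are the circuits of $M$ with fewer than $n$ elements. For $k\ge7$, apply Lemmas~\ref{double}(i) and~\ref{build} to the sparse paving matroids of rank $h$ on a fixed $(n-k)$-element set. This gives distinct excluded minors on a fixed ground set. Dividing by $(2n-k)!$ does not affect the estimate in Theorem~\ref{fixedrank}.

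Now let $k\le6$, and let $u(s)$ be the number of non-isomorphic connected admissible matroids with between two and $s$ elements. Take the direct sum of $j=\lfloor(n-k)/s\rfloor$ different ones and add coloops. This shows that $e_k(n)\ge\binom{u(s)}{j}$, which is at least $(u(s)/j)^j$ when $u(s)\ge j$. Below, $\gamma$ is a large constant.

For $k=3$, doubling the matroids $U_{1,i}$ gives $u(s)=\Omega(s)$. For $k=4$, use Lemma~\ref{double}(ii) with $Q$ of rank two having three parallel classes, one being the singleton $\Sigma$. This gives $u(s)=\Omega(s^2)$. Taking $s=\gamma n^{1/2}$ and $s=\gamma n^{1/3}$, respectively, we get $e_k(n)\ge2^j$.

For $k=5$, double the loopless rank-$2$ matroids with at least three parallel classes. These correspond to integer partitions, so $u(s)\ge2^{\Omega(s^{1/2})}$. For $k=6$, use Lemma~\ref{six} with at least three vertices $u_i$, where $u_i$ has $a_i\ge2$ paths of length two and $b_i\ge2$ paths of length three. The paths are the non-trivial series classes, so $M(G)$ determines the multiset of pairs $(a_i,b_i)$. Using sets of pairs with entries at most $s^{1/3}/2$ gives $u(s)\ge2^{\Omega(s^{2/3})}$. Taking $s=\gamma(\log n)^2$ and $s=\gamma(\log n)^{3/2}$, respectively, we get $u(s)\ge n^2$, so $e_k(n)\ge n^j$.
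\end{proof}

We turn to an arbitrary excluded minor $M$ for one of the two classes, with ground set $E$ and rank $n$. A pair of incomparable circuits is \emph{bad} if it violates the condition defining that class. An incomparable pair with at least $k$ common elements is bad for both classes. The next two lemmas extend an argument given for $k=2$ in~\cite[Section~3]{FO2}.

\begin{lemma}
\label{bad}
Let $(C_1,C_2)$ be a bad pair of $M$, and let $H_i=\cl(C_i)$. Then
\begin{itemize}
\item[(i)] either $E=C_1\cup C_2$, or $r(H_1\cap H_2)=k$ and every element of $E-(C_1\cup C_2)$ is a coloop of $M|(H_1\cap H_2)$;
\item[(ii)] $H_1$ and $H_2$ are hyperplanes, so $|C_1|=|C_2|=n$; and
\item[(iii)] $|C_1\cap C_2|\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
If $e\notin C_1\cup C_2$, then the pair is incomparable but not bad in $M\ba e$. This forces $r((H_1\cap H_2)-e)<k\le r(H_1\cap H_2)$, so (i) holds.

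Take $e$ in $C_2-H_1$. Then $C_1$ and $C_2-e$ are circuits of $M/e$ that meet in $C_1\cap C_2$. Their closures contain $H_1\cap H_2$, whose rank is unchanged. Hence they are comparable. As $C_1\not\subseteq H_2$, we get $C_2\subseteq\cl(C_1\cup e)$. By (i), $H_1$ is a hyperplane, and (ii) follows by symmetry. If (iii) failed, then contracting an element of $C_1\cap C_2$ would leave a bad pair.
\end{proof}

In particular,
\begin{equation}
\label{short}
\text{if $C$ and $D$ are incomparable, then $|C\cap D|\le k$, with equality only if $|C|=n$.}
\end{equation}
Fix a bad pair $(C_1,C_2)$ with $|C_1\cap C_2|$ as large as possible. By Lemma~\ref{bad}, $E=H_1\cup H_2$ and $|E-(C_1\cup C_2)|\le k$. So $N=|E|$ is at most $2n+k$. A circuit is \emph{crossing} if it is non-spanning and lies in neither $H_1$ nor $H_2$.

\begin{lemma}
\label{crossing}
Let $n>3k$. Every crossing circuit $C$ satisfies $4\le|C|\le3k$ and $|C\cap C_i|\le k-1$ for each $i$.
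\end{lemma}

\begin{proof}
The circuit $C$ has at least two elements outside each $H_i$, so $|C|\ge4$. As $H_i$ is a hyperplane, $C$ and $C_i$ are incomparable. By \eqref{short}, $|C|\le3k<n$, and so $|C\cap C_i|\le k-1$.
\end{proof}

\begin{lemma}
\label{sides}
Let $n\ge6k$. Then $|H_i-C_i|\le3k$, and $M|H_i$ has at most $5k+1$ series classes.
\end{lemma}

\begin{proof}
We may take $i=1$. Let $y\in H_1-C_1$. As $C_1\cup y$ has nullity two, $C_1$ is partitioned into \emph{$y$-classes} such that the circuits through $y$ in $C_1\cup y$ are the sets $(C_1-S)\cup y$ with $S$ a $y$-class. Let $D=C_1\cap C_2$ if $E=C_1\cup C_2$, and let $D=C_1\cap H_2$ otherwise. By Lemma~\ref{bad}, $|D|\le k$.

\begin{sublemma}
\label{single}
Every one-element $y$-class lies in $D$.
\end{sublemma}

Let $\{x\}$ be such a class. We may assume that $x\notin C_2$. Then $((C_1-x)\cup y,C_2)$ is a bad pair with closures $H_1$ and $H_2$. If $E=C_1\cup C_2$, then $y\in C_2$, contradicting the choice of $(C_1,C_2)$. Otherwise, Lemma~\ref{bad}(i) for the new pair gives $x\in H_2$. Thus \ref{single} holds.

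Call the other $y$-classes the \emph{blocks} of $y$. For a block $S$, the circuit $(C_1-S)\cup y$ has fewer than $n$ elements, and its closure meets $C_1$ in $C_1-S$. So \eqref{short} gives the following.

\begin{sublemma}
\label{cover}
If $S$ and $T$ are blocks, of the same or different elements, and neither contains the other, then $|C_1-(S\cup T)|\le k-1$.
\end{sublemma}

If $y$ had three blocks, then \ref{cover} would give $n\le3k-3$. So each $y$ has one or two blocks. We claim that $C_1$ has disjoint subsets $S_1$ and $S_2$, covering all but at most $2k-1$ of its elements, such that each $S_j$ lies in a block of every $y$. If every $y$ has one block, take $S_1=C_1-D$ and $S_2=\emptyset$.

Otherwise, among the blocks of elements with two blocks, let $S$ be a smallest one. Then $|S|\le n/2$. Let $y$ have two blocks. If neither contained $S$, then \ref{cover} would give $|C_1-S|\le2k-2$, which is false. So some block $T_y$ of $y$ contains $S$. Applying \ref{cover} to $S$ and the other block gives $|T_y-S|\le k-1$. The union of two sets $T_y$ therefore has at most $n/2+2k-2\le n-k$ elements. By \ref{cover}, these sets form a chain. Let $T$ be the largest. Then $S_1=S-D$ and $S_2=C_1-(T\cup D)$ are as claimed.

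For distinct $x$ and $x'$ in $S_j$, the set $C_1-\{x,x'\}$ spans every $y$, so $\{x,x'\}$ is a cocircuit of $M|H_1$. Hence each $S_j$ lies in a series class, and
\[
r(H_1-C_1)\le (n-1)-(|S_1|+|S_2|-2)\le2k.
\]
As $C_2\cap H_1$ is independent, $|H_1-C_1|\le3k$. So at most $5k-1$ elements of $H_1$ lie outside $S_1\cup S_2$.
\end{proof}

\begin{theorem}
\label{skeleton}
There is a constant $c$ such that, if $n>2c$, then there is a loopless $k$-laminar matroid $L$ on $E$ with the following properties.
\begin{itemize}
\item[(i)] Every circuit of $L$ is a circuit of $M$ with at most $c$ elements. In particular, $C_1$ and $C_2$ are independent in $L$.
\item[(ii)] Every other non-spanning circuit of $M$ lies in $H_1$ or $H_2$, and there are $O(1)$ of them.
\item[(iii)] The set $E$ is partitioned into a set $J\supseteq H_1\cap H_2$ of size $O(1)$ and $O(1)$ \emph{long sets}. Each circuit of $M$ in $H_1$ or $H_2$ contains or avoids each long set. Each circuit of $L$ that is not contained in $J$ is crossing. For each $i$, the elements of $C_i-J$ that are not coloops of $L$ lie in a single long set.
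\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{sides}, at most $g=2^{5k+2}$ circuits lie in $H_1$ or $H_2$. Let $c=2^g\cdot3k$. By Lemma~\ref{crossing}, there is a number $c'=2^j\cdot 3k$ with $0\le j\le g$ such that no circuit $C$ of $M$ has $c'<|C|\le2c'$. The circuits with at most $c'$ elements therefore satisfy the elimination axiom. Let $L$ be the matroid they define. It is loopless by Lemma~\ref{bad}(i). Each of its circuits has the same closure in $L$ as in $M$, so $L$ is $k$-laminar by \eqref{short}. Clearly (i) and (ii) hold.

Intersect each series class of $M|H_i$ with $E-H_{3-i}$, and call the result long if it has more than $c+9k^2$ elements. Let $J$ consist of the elements in no long set. By Lemma~\ref{sides}, $|H_1\cap H_2|\le7k$ and $|J|=O(1)$. Only the last assertion of (iii) still needs proof.

Suppose that $H_1$ contains distinct long sets $S$ and $S'$, and that a circuit $C$ of $L$ meets $S$. Then $C$ is crossing. Some circuit $G$ of $M|H_1$ contains $S$ and avoids $S'$. Now $r_M(G)\le n-|S'|$, so $G\cup C$ is non-spanning. Also $M|(G\cup C)$ is connected, with nullity at most $3k$. Fix $e$ in $C-H_1$. Each element of $S$ lies with $e$ in a circuit contained in $G\cup C$, and this circuit is crossing. In a minimal family of such circuits covering $S$, each member has an element that is in no other. So the family has at most $3k$ members, and $|S|\le9k^2$. This contradiction shows that, if $H_i$ contains two long sets, then all of its long sets consist of coloops of $L$.
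\end{proof}

We call $L$ the \emph{skeleton} of $M$.

\section{Skeletons}
\label{SK}

Until the end of Section~\ref{small}, matroid terms refer to the skeleton $L$ unless we say otherwise. Since $C_1$ and $C_2$ are independent, a set of rank $\rho$ has at most $2\rho+k$ elements.

\begin{lemma}
\label{kernel}
If $|W|\ge k$, then the union of the circuits containing $W$ has at most $2c+k$ elements.
\end{lemma}

\begin{proof}
The closures of these circuits form a chain, whose largest member has rank less than $c$.
\end{proof}

We decompose $L$ by contracting largest circuits, as is done in the study of contraction-depth~\cite{DKO,DOO}. We define \emph{branches} $U$, each a component of $L/S_U$ for a certain set $S_U$, and we write $L_U=(L/S_U)|U$. The components of $L$ with at least two elements are branches, with $S_U=\emptyset$. Given a branch $U$, let its \emph{bag} $R_U$ be the closure in $L_U$ of a largest circuit of $L_U$, and let $T_U=S_U\cup R_U$. The matroid $L_U/R_U$ has no loops or coloops. Its components $V$ are branches, called the \emph{children} of $U$, and $S_V=T_U$.

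Any two branches are nested or disjoint. The bags partition the set of elements that are not coloops, so there are at most $N$ branches. By Theorem~\ref{seymour}, each element is in at most $c$ branches. Thus $r(T_U)\le c^2$, and so $|T_U|\le\kappa$, where $\kappa=2c^2+k$. We use the next fact repeatedly.
\begin{equation}
\label{trace}
\parbox{0.85\textwidth}{A circuit of $L$, or of $L_P$ for a branch $P\supseteq U$, meets $U$ in a union of circuits of $L_U$. In particular, it does not meet $U$ in exactly one element.}
\end{equation}

For each branch $P$, the set $C_i-T_P$ has nullity at most $\kappa$ in $L/T_P$. So there is a set $J_P\supseteq J$ of size $O(1)$ such that each $C_i-(T_P\cup J_P)$ is independent in $L/T_P$. Every element outside $J$ is in exactly one of $C_1$ and $C_2$. Hence, for a child $U$ of $P$, every circuit of $L_U$ that avoids $J_P$ meets both $C_1$ and $C_2$. In particular, no three elements of $U-J_P$ are mutually parallel in $L_U$.

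Let $U_1,\dots,U_j$ be disjoint branches, and let $p_i$ be a circuit of $L_{U_i}$. To \emph{shrink} these sets, delete each $U_i-p_i$ from $L$ and contract all but one element of each $p_i$. We call the remaining element the \emph{point} $p_i$. By \eqref{trace}, after the deletion every circuit contains or avoids each $p_i$. So the contraction preserves the circuits, with each set $p_i$ replaced by its point. If all $U_i$ are children of $P$, then $T_P$ spans the points, so they have rank at most $\kappa$.

Let $t=(c+\kappa+3)\kappa$. Let $U,U_1,\dots,U_t$ be distinct children of a branch, let $p$ be a circuit of $L_U$, and let $q_i$ be a circuit of $L_{U_i}$. We call $\Gamma=\{q_1,\dots,q_t\}$ a \emph{support} of $p$ if, after shrinking, the points $p,q_1,\dots,q_t$ form a uniform matroid. Its rank $\rho$ is the \emph{rank} of the support. Thus the union of $p$ and any $\rho$ members of $\Gamma$ is a circuit. The support is \emph{faithful} if each member has the same size as $p$, and the same number of elements as $p$ in each of $C_1$ and $C_2$.

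For each branch $P$, choose a maximal sequence of circuits of matroids $L_U$, from distinct children $U$ of $P$, in which no term has a faithful support among its predecessors. Its terms are the \emph{representatives} of $P$. By Ramsey's Theorem, every large enough matroid of rank at most $\kappa$ has a uniform restriction with $t+1$ elements. Hence $P$ has $O(1)$ representatives. From now on, all supports consist of representatives.

For each $P$, \emph{pin} every branch properly contained in $P$ that meets $J_P$ or a representative of $P$. Each branch then has $O(1)$ pinned children. A branch is \emph{loose} if it is neither pinned nor a component of $L$. If $U$ is loose or is a component, its \emph{core} consists of those of its elements that lie in no smaller loose branch. The construction gives the following.

\begin{lemma}
\label{loose}
Every core has size $O(1)$. If $U$ is loose, then every circuit of $L_U$ has a faithful support, and every non-empty union of circuits of $L_U$ with at most three elements is a circuit of $L_U$.
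\end{lemma}

Let $U$ be loose, let $p$ be a circuit of $L_U$ with support $\Gamma$, and let $|X|\le c$. Let $\Gamma_X$ consist of those $q_i$ in $\Gamma$ for which $U_i$ avoids $X$. We say $X$ is \emph{reducible at $U$}, via $\Gamma$, if $X\cap U=p$ and $(X-p)\cup q$ is dependent for every $q$ in $\Gamma_X$. The next lemma is the key to all of the upper bounds.

\begin{lemma}
\label{exchange}
Every reducible set is dependent. Moreover, let $U$ be loose, let $p$ be a circuit of $L_U$ with faithful support $\Gamma$, and let $C$ be a circuit containing $p$. Then
\begin{itemize}
\item[(i)] $|C-U|\le k-1$;
\item[(ii)] if $C$ is not reducible at $U$ via $\Gamma$, then $|C-U|\le k-3$; and
\item[(iii)] if $C$ is not reducible at $U$ via $\Gamma$ and $C\cap U=p$, then $|C|\le k-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be the reducible set, or let $X=C$. Shrink the members of $\Gamma_X$ and work in the resulting matroid. Fix $x$ in $p$. As $|\Gamma_X|\ge t-c\ge\kappa$,
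\begin{equation}
\label{span}
x\in\cl((p-x)\cup\Gamma_X).
\end{equation}
If $X$ is reducible and $X-p$ is independent, then $X-p$ spans $\Gamma_X$, so $X-x$ spans $x$. This proves the first assertion.

Extend $C-x$ to a basis $B$ of $(C-x)\cup\Gamma_C$. Let $B_0$ consist of those $w$ in $B$ for which $B-w$ does not span $\Gamma_C$. Then $C-p\subseteq B_0$. For, if $w\in C-p$ and $B-w$ spans $\Gamma_C$, then it spans $x$ by \eqref{span}, and so it spans $w$, which is impossible.

As $\Gamma_C$ is uniform, a flat that does not contain $\Gamma_C$ contains fewer than $\kappa$ of its points. Discard the points in $B$ and those in $\cl(B-w)$ for some $w$ in $B_0$. At least $t-c-\kappa-(c+\kappa)\kappa>\kappa$ points remain. For each remaining point $q$, its fundamental circuit with respect to $B$ is $B_0\cup q$. In particular, $B_0$ spans $\Gamma_C$. Let $W$ be the subset of $E$ for which $B_0$ stands. Then $W\cup q$ is a circuit of $L$ for more than $\kappa$ members $q$ of $\Gamma$. By Lemma~\ref{kernel}, $|W|\le k-1$, and (i) follows.

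If $B_0$ contains a point of $\Gamma_C$, then, as $\Gamma$ is faithful, $|C|\le|W|\le k-1$. So the bounds in (ii) and (iii) hold. If $B_0$ meets $U$, then \eqref{trace} shows that $W\cap U$ contains a circuit of $L_U$ avoiding $x$. Thus $C\cap U\ne p$ and $|C-U|\le|W|-2\le k-3$. In the remaining case, $B_0=C-p=C-U$, so $C$ is reducible at $U$ via $\Gamma$.
\end{proof}

\begin{corollary}
\label{reduce}
Let $h\ge2$, and let $C$ be a circuit with $|C|\ge k$ that meets disjoint loose branches $U_1,\dots,U_h$. For each $i$, let $\Gamma_i$ be a faithful support of a circuit of $L_{U_i}$ contained in $C$. Then, for some $i$, the circuit $C$ is reducible at $U_i$ via $\Gamma_i$.
\end{corollary}

\begin{proof}
Suppose this fails for $i=2$. Then $|C-U_2|\le k-3\le2h-1$, so $|C\cap U_1|\le 2h-1-2(h-2)=3$. By Lemma~\ref{loose}, $C\cap U_1$ is a circuit of $L_{U_1}$. Now apply Lemma~\ref{exchange}(iii).
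\end{proof}

\section{The upper bound for $k\ge7$}
\label{large}

In this section $h\ge3$. We fix $E$ and count skeletons on $E$. This suffices since, by Theorem~\ref{skeleton}(ii), each comes from at most $2^{O(n)}$ excluded minors. Given an ordering of $E$, say that $X$ \emph{precedes} $Y$ if $|X|<|Y|$, or if $|X|=|Y|$ and the last element of $X\triangle Y$ is in $Y$.

The \emph{record} of $L$ lists the branches, their bags, and which branches are loose. For each loose $U$, it also lists the circuits of $L_U$ in the core of $U$, each with a faithful support. There are $2^{O(N\log N)}$ possible records.

\begin{lemma}
\label{step1}
At most $2^{O(N^{h-1})}$ skeletons have a given record and a given family of circuits with fewer than $k$ elements.
\end{lemma}

\begin{proof}
Suppose a circuit does not meet $h$ disjoint loose branches. It lies in the union of the cores of its component and of the loose branches that it meets. At most $h-1$ of these branches are minimal, and they determine the others. So the record confines all such circuits to a family of $O(N^{h-1})$ sets. It now suffices to show that skeletons $L$ and $L'$ are equal if they have the same record, the same circuits of this kind, and the same circuits with fewer than $k$ elements.

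Order $E$ so that elements lying in fewer loose branches come earlier. Let $C$ be the first set that is dependent in exactly one of the matroids, say $L$. Then $C$ is a circuit of $L$ with $|C|\ge k$, and it meets $h$ disjoint loose branches. We may take these to be minimal among the loose branches meeting $C$, so $C$ meets each only in its core. By Corollary~\ref{reduce}, $C$ is reducible in $L$ at one of them, $U$, via the recorded support $\Gamma$ of $p=C\cap U$. By the definition of pinning, the elements of each $q$ in $\Gamma$ lie in fewer loose branches than do those of $p$. So each set $(C-p)\cup q$ with $q\in\Gamma_C$ precedes $C$, and is therefore dependent in $L'$. Thus $C$ is reducible in $L'$, and so is dependent there; a contradiction.
\end{proof}

It remains to count the families of small circuits. As in~\cite{PP}, we record only those dependencies that do not follow from earlier ones. Fix an ordering of $E$. A set $X$ is \emph{forced} if there are distinct circuits $C'$ and $C''$ preceding $X$, and a branch $V$, such that $C'\cap V$ and $C''\cap V$ are the same two-element set and $(C'\cup C'')-V\subseteq X$. By circuit elimination and \eqref{trace}, forced sets are dependent. A circuit is \emph{essential} if it has fewer than $k$ elements and is not forced. By induction along the order, the circuits with fewer than $k$ elements are determined by the branches, the ordering, and any family of circuits that includes the essential ones.

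The \emph{ends} of a circuit $C$ are the minimal branches that meet it. They are disjoint, each contains at least two elements of $C$, and the sets $T_U$, for $U$ an end, cover $C$. So there are $O(1)$ possibilities for $C$ once its ends are given. If $|C|<k$, then $C$ has at most $h$ ends.

\begin{lemma}
\label{step2}
One can select $h-1$ ends from each essential circuit $C$ with $h$ ends so that each selection arises from $O(1)$ circuits. If $|C|=2h$, then the last element of $C$ is in the bag of a selected end.
\end{lemma}

\begin{proof}
Let the ends be $U_1,\dots,U_h$. Let $V_i$ be the largest branch that contains $U_i$ and no other end, and let $g_i=C\cap V_i$. Choose the labels so that $g_1,g_2,\dots,g_h$ are in increasing order. As $|C|\le2h+1$ and $h\ge3$, both $g_1$ and $g_2$ have two elements, so they lie in $R_{U_1}$ and $R_{U_2}$. Select $U_2,\dots,U_h$. The second assertion is then clear.

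Let $W=C-g_1$, and let $P$ be the parent of $V_1$. Then $P$ contains a selected end, and $W\subseteq T_{U_2}\cup\dots\cup T_{U_h}$. So the selection leaves $O(1)$ possibilities for $W$, for $P$, and for the number of branches containing $U_1$. It suffices to show that these three determine $U_1$.

Suppose that an essential circuit $C'=W\cup g_1'$ has the same three data, but $U_1'\ne U_1$. Then $U_1$ and $U_1'$ are disjoint, and we may assume that $g_1'$ precedes $g_1$. The branch $V_1'$ is a child of $P$ that avoids $W$. As $U_2$ meets $W$ and does not contain $P$, it is disjoint from $V_1'$. Eliminate an element of $g_2$ from $C$ and $C'$. By \eqref{trace} for $U_2$, we get a circuit $C''\subseteq(C-g_2)\cup g_1'$. It meets $g_1'$, so $C''\cap U_1'=g_1'=C'\cap U_1'$. Since $g_1'$ precedes both $g_1$ and $g_2$, the circuits $C'$ and $C''$ precede $C$. Hence $C$ is forced; a contradiction.
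\end{proof}

\begin{proposition}
\label{upperlarge}
The upper bounds in Theorem~\ref{main} hold for $k\ge7$.
\end{proposition}

\begin{proof}
By Lemma~\ref{step2}, there are $O(N^{h-1})$ essential circuits, and each takes $O(\log N)$ bits to record. With Lemma~\ref{step1}, this gives $\log e_k(n)=O(n^{h-1}\log n)$.

Now let $k=2h+1$, and fix a positive integer $\tau$. Implied constants do not depend on $\tau$. Call a branch \emph{large} if it has more than $\tau$ elements, and \emph{small} otherwise. There are at most $cN/\tau$ large branches. A bag is \emph{rare} if, for some large $P$, it equals $R_P$ or meets $J_P$. There are $O(N/\tau)$ rare bags. Order $E$ so that their elements come last.

A circuit with $h$ ends and fewer than $k$ elements consists of one pair from the bag of each end. We divide the essential circuits into three kinds.

The first kind have fewer than $h$ ends, or have two ends in a common small branch. The record confines these to a family of $O(\tau N^{h-1})$ sets, so they take $O(\tau N^{h-1})$ bits in all.

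The second kind have $h$ ends and meet a rare bag. By Lemma~\ref{step2}, one of the selected ends has a rare bag. So there are $O(N^{h-1}/\tau)$ of these, and they take $O(N^{h-1}(\log N)/\tau)$ bits.

For the rest, call a pair \emph{good} if it is a circuit of $L_V$ that avoids $J_P$, where $V$ is a small child of a large branch $P$. By \eqref{trace}, every remaining essential circuit is a union of $h$ good pairs. The branches $V$ in question are disjoint. By the choice of $J_P$, the restriction of $L_V$ to the union of its good pairs is the direct sum of those pairs. Hence the good pairs are disjoint, and every circuit in their union is a union of good pairs. Restrict $L$ to this union and contract one element of each pair. We get a matroid on at most $N/2$ elements, whose circuits of size $h$ correspond to the circuits of $L$ made of $h$ good pairs. These are determined by its truncation to rank at most $h$. After padding with loops and coloops, Theorem~\ref{fixedrank} bounds the number of such truncations.

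The record, the ordering, and the good pairs take $O(N\log N)$ bits. As $N\le2n+k$, Lemma~\ref{step1} now gives
\[
\log e_k(n)\le\Big(\frac1{h!}+O(1/\tau)+o(1)\Big)n^{h-1}\log n+O(\tau n^{h-1}).
\]
Since $\tau$ is arbitrary, the result follows.
\end{proof}

\section{The upper bound for $k\le6$}
\label{small}

Now let $3\le k\le6$. Here we must count up to isomorphism. Give each long set a colour, and give each element of $J$ a colour of its own. By Theorem~\ref{skeleton}, the coloured skeleton leaves $O(1)$ possibilities for $M$. So it suffices to count coloured components and apply Lemma~\ref{multi}. Among the elements of loose branches, those in $C_1$ all have one colour, as do those in $C_2$.

A \emph{link} of a branch $U$ is a circuit of $L_U$ that is independent in $L$. Every other circuit of $L_U$ is a circuit of $L$. Two loose branches, each with two elements, are \emph{twins} if they are equal or their union is a circuit.

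\begin{lemma}
\label{links}
Let $U$ be loose.
\begin{itemize}
\item[(i)] The branch $U$ has a link.
\item[(ii)] If a link $p$ of $U$ has a faithful support of rank $\rho$, then $\rho\ge1$ and $\rho|p|\le k-1$. Thus $\rho=1$ when $|p|\ge3$. If $\rho=1$, then $2|p\cap C_i|\le k-1$ for each $i$.
\item[(iii)] If $p$ is a two-element link of $U$ and $U\ne p$, then $L_U$ has circuits $Z$ and $Z'$, each with at least three elements, such that $Z\triangle Z'=p$ and $Z$ is a link.
\item[(iv)] Being twins is an equivalence relation. Twins have the same parent, and they are interchanged by a colour-preserving automorphism of $L$ that fixes all other elements.
\end{itemize}
\end{lemma}

\begin{proof}
Some circuit meets both $U$ and $E-U$, so (i) follows from \eqref{trace}. In (ii), the union of $p$ and $\rho$ members of the support is a crossing circuit. Apply Lemmas~\ref{exchange}(i) and~\ref{crossing} to it.

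For (iii), let $Z$ be a circuit of $L_U$ that meets $p$ and contains an element $z$ of $U-p$. As $L_U$ has no three mutually parallel elements, $|Z|\ge3$. The set $Z'=Z\triangle p$ is also a circuit of $L_U$, and $p$ is the only circuit of $L_U$ in $(Z\cup Z')-z$. If both $Z$ and $Z'$ were circuits of $L$, then eliminating $z$ would show that $p$ is one too. So, by symmetry, we may assume that $Z$ is a link.

Twins become parallel points on shrinking. So, for (iv), we need only consider parents. Let $V$ and $V'$ be distinct twins, and let $P$ be a branch that contains $V$ and avoids $V'$. By \eqref{trace}, $V$ is a circuit of $L_P$, and every circuit of $L_P$ that meets $V$ contains it. As $L_P$ is connected, $P=V$. Thus the parent of each twin contains the other, so the parents are equal.
\end{proof}

\begin{proposition}
\label{upper34}
The upper bounds in Theorem~\ref{main} hold for $k\in\{3,4\}$.
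\end{proposition}

\begin{proof}
By Lemma~\ref{links}(ii), every link of a loose branch has two elements. By (i) and (iii) of that lemma, every loose branch has two elements. We show that a component contains at most $k-2$ classes of twins.

Let $V_1$ and $V_2$ be loose branches in one component that are not twins. Some circuit $Z$ contains both. For every such $Z$, Lemma~\ref{exchange}(i) gives $5\le|Z|\le k+1$. So $k=4$ and $|Z|=5$. Suppose there is a third class. Shrink one branch from each of the three classes, giving points $x_1,x_2,x_3$. Every circuit through two of these points is a triangle that avoids the third. So they are independent, and there are triangles $\{x_1,x_2,y\}$ and $\{x_1,x_3,z\}$. But then $\{x_2,x_3,y,z\}$ is a circuit; a contradiction.

A coloured component is therefore determined by a coloured matroid of size $O(1)$ with at most $k-2$ marked pairs, together with the number of twins of each marked pair. So there are $O(s^{k-3})$ coloured components of size $s$. Now apply Lemma~\ref{multi}(i).
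\end{proof}

For the rest of this section, $k\in\{5,6\}$, so $h=2$.

\begin{lemma}
\label{inside}
Let $V$ and $V'$ be disjoint loose branches inside a loose branch $U$. Then $V$ is a circuit of $L_V$ with at most $k-3$ elements, $V\cup V'$ is a circuit, and there is an element $x$ outside $V\cup V'$ such that $V\cup x$ and $V'\cup x$ are links of $U$.
\end{lemma}

\begin{proof}
Let $p$ be a link of $U$ that meets both $V$ and $U-V$. Then $|p|\ge3$, so $p\cup q$ is a circuit for some $q$ outside $U$ with $|q|=|p|$. By Lemma~\ref{exchange}(i) for $V$, we have $|p\cap V|+2|p-V|\le k-1$. This gives the following, and likewise for $V'$.

\begin{sublemma}
\label{one}
If a link $p$ of $U$ meets both $V$ and $U-V$, then $|p-V|=1$ and $|p\cap V|\le k-3$. In particular, no link of $U$ meets both $V$ and $V'$.
\end{sublemma}

Next we show the following.

\begin{sublemma}
\label{two}
Every circuit $Z$ of $L_U$ that meets both $V$ and $V'$ is a circuit of $L$ and lies in $V\cup V'$. Moreover, for some $x$ outside $V\cup V'$, both $(Z\cap V)\cup x$ and $(Z\cap V')\cup x$ are links of $U$.
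\end{sublemma}

By \ref{one}, $Z$ is a circuit of $L$. As $U$ has a link, there is a maximal subset $T$ of $S_U$ such that $(L/T)|U\ne L_U$. Take $b$ in $S_U-T$, and let $L^+=(L/T)|(U\cup b)$. Then $L^+/b=L_U\ne L^+\ba b$, so $L^+$ is connected. Also $Z$ is a circuit of $L^+$. Choose a circuit $D$ of $L^+$ through $b$ that meets $Z$, with $D-Z$ minimal. Then $D-Z$ is a circuit of $L^+/Z$, so $Z\cup D$ has nullity two in $L^+$. Let $Y=D-(Z\cup b)$. There is a partition $(Z_1,\dots,Z_u)$ of $Z$, with $u\ge2$, such that each $(Z-Z_j)\cup Y\cup b$ is a circuit of $L^+$. Thus each $(Z-Z_j)\cup Y$ is a link of $U$, and so $Y\ne\emptyset$. No link meets both $V$ and $V'$. Hence $u=2$, one of the two links meets $V$, the other meets $V'$, and $Y$ avoids $V\cup V'$. Now \ref{two} follows from \ref{one}.

As $L_U$ is connected, such a circuit $Z$ exists. Fix $Z$ and $x$, and let $p=Z\cap V$ and $p'=Z\cap V'$. By \ref{one} and Lemma~\ref{loose}, these are circuits of $L_V$ and $L_{V'}$. By symmetry, it remains to show that $V=p$. Assume not. Then there is a set $F\supseteq p$ such that $L_V|F$ is connected and has nullity two. This matroid has at least three circuits, and any two of them meet. So at most one has two elements.

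\begin{sublemma}
\label{three}
The set $F\cup p'$ contains a circuit of $L_U$ other than $Z$.
\end{sublemma}

Suppose not. Take a circuit $p^*\ne p$ of $L_V|F$ with $|p^*|\ge3$. It is independent in $L_U$, so it is a link of $V$. Hence $p^*\cup q$ is a circuit of $L$ for some member $q$ of a support of $p^*$, where the branch supplying $q$ avoids $Z$. By \eqref{trace}, $p^*\cup q$ is also a circuit of $L_U$. In $L_U$, eliminate an element of $p\cap p^*$ from $Z$ and $p^*\cup q$ to get a circuit $Z'$. By our supposition, $Z'$ contains $q$. By \ref{two}, it avoids $V$ or $V'$. Eliminating an element of $q$ from $Z'$ and $p^*\cup q$ now gives a circuit of $L_U$ contained in $p^*\cup p'$ or in $F$. It is not $Z$, so \ref{three} holds.

Call a circuit $d$ of $L_V|F$ \emph{active} if $d\cup p'$ is a circuit of $L_U$. By \ref{three}, deleting one element of $F-d$ from $F\cup p'$ leaves a dependent set of $L_U$. So, by \eqref{trace}, an inactive $d$ is itself a circuit of $L_U$. As $p$ is independent in $L_U$, at most one $d$ is inactive.

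Let $d$ be active. By \ref{two}, $d\cup p'$ is a circuit of both $L$ and $L_U$, so $d$ can replace $p'$ in the link $p'\cup x$. Thus $d\cup x$ is a link of $U$, and $|d|\le3$. Let $x\in C_i$. By Lemma~\ref{links}(ii), $|d\cap C_i|\le1$.

Since $F-C_i$ is independent in $L_V$, the set $F$ has two elements in $C_i$. If $L_V|F$ had four or more series classes, then two of its circuits would contain both of these elements, and so would be inactive. Hence it has three series classes $F_1,F_2,F_3$ and exactly one inactive circuit, say $F_2\cup F_3$. We may take $p=F_1\cup F_2$. Eliminating an element of $F_1$ from the circuits $F_1\cup F_2\cup p'$ and $F_1\cup F_3\cup p'$ of $L$ shows, by \eqref{trace}, that $F_2\cup F_3$ is a circuit of $L$. It is crossing, so it has at least four elements. Therefore $|F_1|=1$ and $|F_2|=|F_3|=2$.

The link $p\cup x$ has four elements, so $p\cup x\cup q_0$ is a circuit for some four-element set $q_0$ outside $U$. In $L|(F\cup x\cup q_0)$, the sets $F_2$ and $F_3$ are series pairs whose union is a circuit. Hence $F_1\cup F_2\cup x\cup q_0$ and $F_1\cup F_3\cup x\cup q_0$ are incomparable circuits. They share six elements, although $L$ is $k$-laminar. This contradiction completes the proof.
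\end{proof}

\begin{lemma}
\label{between}
Let a circuit $C$ meet disjoint loose branches $U_1$ and $U_2$, and suppose it is reducible at neither. Then $U_1$ and $U_2$ are twins and $C=U_1\cup U_2$.
\end{lemma}

\begin{proof}
By Corollary~\ref{reduce}, $|C|\le5$. So $p_i=C\cap U_i$ is a link of $U_i$. It has no support of rank one, as $C$ would be reducible via such a support. By Lemma~\ref{links}(ii), $|p_i|=2$, and $p_i$ has a faithful support $\Gamma_i$ of rank two.

Suppose that $U_1\ne p_1$. Take $Z$ and $Z'$ from Lemma~\ref{links}(iii), and take $z$ in $Z\cap Z'$. Let $q$ belong to a faithful support of $Z$. This support has rank one, so $Z\cup q$ is a circuit. It is not a support of $p_1$, so $p_1\cup q$ is independent. It follows that $Z'\cup q$ is independent, since otherwise eliminating $z$ would give a circuit in $p_1\cup q$. Thus $Z'$ is a link. Let $q'\ne q$ belong to a faithful support of $Z'$. As before, $Z'\cup q'$ is a circuit and $p_1\cup q'$ is independent. Also $q\cup q'$ is independent, since $Z'\cup q$ is. Eliminating $z$ from $Z\cup q$ and $Z'\cup q'$ therefore gives the circuit $p_1\cup q\cup q'$. This has at least six elements outside $U_1$, contradicting Lemma~\ref{exchange}(i). Hence $U_1=p_1$ and, likewise, $U_2=p_2$.

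Suppose that $C$ has a fifth element $y$. The distinct sets among $p_1$, $p_2$, and the members of $(\Gamma_1)_C$ and $(\Gamma_2)_C$ come from disjoint branches. Shrink them all. Then $\{p_1,p_2,y\}$ is a triangle, and $(\Gamma_i)_C$ is a set of distinct points spanning a line through $p_i$. The two lines are different, since otherwise $C$ is reducible. Choose two points from each $(\Gamma_i)_C$, avoiding any point common to the lines. If the lines are coplanar, these four points form a circuit. If the lines are skew, they form a circuit together with $y$. Three of the points stand for six elements of $L$, so varying the fourth contradicts Lemma~\ref{kernel}.
\end{proof}

\begin{proposition}
\label{upper56}
The upper bounds in Theorem~\ref{main} hold for $k\in\{5,6\}$.
\end{proposition}

\begin{proof}
Let $K$ be a component with at least two elements, let $R$ be its core, and let $\U$ be the set of maximal loose branches in $K$. Consider the branches in $K$ that lie in no member of $\U$. Their bags and representatives lie in $R$. Up to isomorphism, there are $O(1)$ choices for the coloured matroid $L|R$ together with these bags, these representatives, and the nesting of these branches. Fix such a choice. The \emph{type} of a member $U$ of $\U$ consists of its parent and the coloured matroid $L|(R\cup U)$, up to isomorphisms that fix $R$ pointwise.

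\begin{sublemma}
\label{types}
There are $O(j^{k-5})$ types with $|U|=j$.
\end{sublemma}

If the loose branches in $U$ form a chain, then $|U|=O(1)$. Otherwise, by Lemma~\ref{inside}, each minimal loose branch $V$ in $U$ is a circuit of $L_V$, and these branches shrink to mutually parallel points. A non-minimal loose branch $V$ in $U$ has a child, so it is not a circuit of $L_V$. By the same lemma, it contains all of the minimal ones. Hence the non-minimal ones form a chain, and $O(1)$ elements of $U$ lie outside the minimal ones. As the minimal ones shrink to parallel points, a single element $x$ makes $V\cup x$ a link of $U$ for all of them. Let $x\in C_i$. By Lemma~\ref{links}(ii), each such $V$ has exactly one element in $C_i$. So its colouring is determined by its size, which takes at most $k-4$ values. The type is determined by $O(1)$ choices and the number of minimal loose branches of each size. This proves \ref{types}.

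\begin{sublemma}
\label{determined}
The coloured matroid $L|K$ is determined by the types of the members of $\U$ and the partition of its two-element members into classes of twins.
\end{sublemma}

Take two components with the same data. Identify their ground sets so that they agree on each $R\cup U$ and have the same twins in $\U$. Suppose some set is dependent in exactly one of them. Choose such a set $C$ that meets as few members of $\U$ as possible and, subject to this, is minimal. Then $C$ is a circuit of that component. It meets at least two members of $\U$, and it is not the union of two twins in $\U$. By Lemma~\ref{between}, it is reducible there at some $U$ in $\U$, via a support $\Gamma$. The members of $\Gamma$ lie in $R$, so $\Gamma$ supports $C\cap U$ in both components. The sets $(C-U)\cup q$ with $q\in\Gamma_C$ meet fewer members of $\U$ than $C$ does, so they are dependent in both. By Lemma~\ref{exchange}, so is $C$. This contradiction proves \ref{determined}.

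By Lemma~\ref{links}(iv), twins have the same type. Regard each class of twins in $\U$, and each member of $\U$ with more than two elements, as one object. By \ref{types}, there are $O(j^{k-5})$ kinds of objects of size $j$. By \ref{determined} and Lemma~\ref{multi}(i), there are $2^{O(s^\alpha)}$ coloured components of size $s$, where $\alpha=(k-4)/(k-3)$. Lemma~\ref{multi}(ii) now gives $\log e_k(n)=O(n/(\log n)^{1/(k-4)})$.
\end{proof}

Theorem~\ref{main} follows from Propositions~\ref{lower}, \ref{upperlarge}, \ref{upper34}, and~\ref{upper56}.

\section{The leading constant for even $k$}
\label{even}

The last assertion of Theorem~\ref{main} does not extend to all $k\ge7$. For $k=8$, it would give the constant $1/6$.

\begin{proposition}
For both classes, $\log e_8(n)\ge(\frac29-o(1))\,n^2\log n$.
\end{proposition}

\begin{proof}
Let $m=\lfloor(n-10)/3\rfloor$. Take the parallel connection of three copies of $U_{2,m+1}$ at a common basepoint, and delete the basepoint. Add two elements $s_1$ and $s_2$ freely to this rank-$4$ matroid. Every set consisting of some $s_i$ and one point from each of the three lines is a free basis.

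View Latin squares of order $m$ as sets of triples with one point from each line. Given two such squares $\Lambda_1$ and $\Lambda_2$, apply Lemma~\ref{tighten} to the bases $T\cup s_1$ with $T\in\Lambda_1$ and $T\cup s_2$ with $T\in\Lambda_2-\Lambda_1$. The resulting matroid $Q$ determines both squares. Any five points on the lines include three collinear points or four coplanar points. So every spanning circuit of $Q$ meets $\Sigma=\{s_1,s_2\}$, and Lemma~\ref{double}(ii) applies. After adding coloops, Lemma~\ref{build} gives a different rank-$n$ excluded minor on a fixed ground set for each pair of squares. There are $m^{(1+o(1))m^2}$ Latin squares of order $m$~\cite[Chapter~17]{LW}, and the result follows.
\end{proof}

We do not know the leading constant for any even $k\ge8$.

\begin{thebibliography}{99}

\bibitem{DKO} M. DeVos, O. Kwon, and S. Oum, Branch-depth: generalizing tree-depth of graphs, \emph{European J. Combin.} \textbf{90} (2020), 103186.

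\bibitem{DOO} G. Ding, B. Oporowski, and J. Oxley, On infinite antichains of matroids, \emph{J. Combin. Theory Ser. B} \textbf{63} (1995), 21--40.

\bibitem{FO1} T. Fife and J. Oxley, Laminar matroids, \emph{European J. Combin.} \textbf{62} (2017), 206--216.

\bibitem{FO2} T. Fife and J. Oxley, Generalized laminar matroids, \emph{European J. Combin.} \textbf{79} (2019), 111--122; arXiv:1801.06882.

\bibitem{Kee} P. Keevash, Counting designs, \emph{J. Eur. Math. Soc.} \textbf{20} (2018), 903--927.

\bibitem{LW} J. H. van Lint and R. M. Wilson, \emph{A Course in Combinatorics}, Second edition, Cambridge University Press, Cambridge, 2001.

\bibitem{MNW} D. Mayhew, M. Newman, and G. Whittle, Fractal classes of matroids, arXiv:1907.13343.

\bibitem{James} J. Oxley, \emph{Matroid Theory}, Second edition, Oxford University Press, New York, 2011.

\bibitem{OPR} J. Oxley, K. Prendergast, and D. Row, Matroids whose ground sets are domains of functions, \emph{J. Austral. Math. Soc. Ser. A} \textbf{32} (1982), 380--387.

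\bibitem{PP} R. Pendavingh and J. van der Pol, Enumerating matroids of fixed rank, \emph{Electron. J. Combin.} \textbf{24} (2017), Paper 1.8; arXiv:1512.06655.

\end{thebibliography}

\end{document}
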